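\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\act}{act}

\newcommand{\MB}{\textsc{Minimum Bisection}}
\newcommand{\LBC}{\textsc{Length-Bounded Cut}}
\newcommand{\PDS}{\textsc{Priced Dense Subgraph}}
\newcommand{\Clique}{\textsc{Clique}}
\newcommand{\problembox}[3]{%
\begin{center}\fbox{\begin{minipage}{.92\textwidth}
#1\\[2pt]
\begin{tabular}{@{}lp{.83\textwidth}@{}}
\emph{Input:} & #2\\
\emph{Question:} & #3
\end{tabular}
\end{minipage}}\end{center}}

\title{Balanced and Length-Bounded Cuts: Interval Graphs and Planar Graphs}
\author{Claude}
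\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two cut problems on restricted graph classes.
\MB{} asks for a partition of the vertices of a graph into two equal halves with few edges between them.
We prove that it has no polynomial-time algorithm on interval graphs unless $\mathrm{FPT}=\mathrm{W[1]}$.
To our knowledge, this is the first hardness result for the problem on this class.

\LBC{} asks to destroy all short paths between two vertices by deleting few edges.
We prove that on planar graphs it is W[1]-hard for the number of deletions, which answers a question of Kolman~\cite{Kolman18}.
The hardness persists when pathwidth and maximum degree are added to the parameter, and the vertex-deletion variant is W[1]-hard for the number of deletions as well.

Both reductions develop a gadget of Bentert, Heeger, and Knop~\cite{BHK19}, in which one selected position produces a number together with its negative.
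\end{abstract}

\section{Introduction}

Minimum cuts have been computable in polynomial time since the classical work on network flows that began with Ford and Fulkerson~\cite{FF56}.
Many applications ask for more than a small cut, and a single extra requirement often makes the problem intractable.
The best-known requirement is balance.
It arises in circuit layout, in parallel computing, and in divide-and-conquer algorithms, and it leads to the following problem.

\problembox{\MB}{An undirected graph $G=(V,E)$ and an integer $\beta$.}{Is there a set $S\subseteq V$ with $|S|=|V|/2$ such that at most $\beta$ edges have exactly one endpoint in $S$?}

Garey, Johnson, and Stockmeyer~\cite{GJS76} proved \MB{} NP-hard in 1976.
Our main subject is its complexity on interval graphs.
Many NP-hard problems yield to a left-to-right dynamic program on this class.
For cut problems, such a program would have to remember how a large clique is split, and it is unclear whether this information can be compressed.

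A second classical requirement is that only short paths have to be destroyed.

\problembox{\LBC}{An undirected graph $G$, two vertices $s,t$, and positive integers $\beta,\lambda$.}{Can one delete at most $\beta$ edges so that every remaining $s$-$t$-path has more than $\lambda$ edges?}

We first review what is known about the two problems and then describe our results.

\subsection{Related Work}

\MB{} remains NP-hard on regular graphs~\cite{BCLS87} and on unit disk graphs~\cite{DM17}.
It has an $O(\log n)$-approximation~\cite{Racke08}.
It is fixed-parameter tractable for~$\beta$~\cite{CLPPS19}, and single-exponential algorithms were found very recently~\cite{AKW26,Kumabe26}.
Polynomial-time algorithms are known for bounded treewidth~\cite{JKLS05} and bounded clique-width~\cite{FGLS14}.
They do not cover interval graphs, since even proper interval graphs have unbounded clique-width~\cite{GR00}.
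We know of neither a polynomial-time algorithm nor a hardness result for \MB{} on interval graphs.

Two neighboring problems have received much attention on this class.
Adhikary et al.~\cite{ABMR21} settled a long-standing question by proving \textsc{Max-Cut} NP-hard on interval graphs.
Adding isolated vertices transfers this to \textsc{Maximum Bisection}~\cite{AA26}.
The usual passage from maximization to minimization takes the complement graph and therefore leaves the class.
\textsc{Densest $k$-Subgraph} on interval graphs goes back to Corneil and Perl~\cite{CP84}.
It has an approximation scheme~\cite{Nonner16}, and Alimi et al.~\cite{AMPR26} list its complexity as open.

\LBC{} is NP-hard for $\lambda=4$~\cite{Baier10}.
On general graphs it is W[1]-hard for $\beta$ and fixed-parameter tractable for $\beta+\lambda$~\cite{GT11}.
Dvo\v{r}\'ak and Knop~\cite{DK18} proved W[1]-hardness for pathwidth.
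Bentert, Heeger, and Knop~\cite{BHK19} strengthened this to pathwidth plus maximum degree, and they solved the problem on proper interval graphs.
On planar graphs the problem is NP-hard~\cite{FHNN18}, but it is fixed-parameter tractable for $\lambda$ alone~\cite{Kolman18}.
Kolman~\cite{Kolman18} asked whether planarity also gives tractability for the number of deleted edges or vertices.

\subsection{Our Contribution}

In Theorem~\ref{thm:bisection} we show that \MB{} is not solvable in polynomial time on connected interval graphs unless $\mathrm{FPT}=\mathrm{W[1]}$.
The reduction starts from \Clique{} and takes $2^{O(k^2)}n^{O(1)}$ time, so it does not prove NP-hardness.
We make no use of the Exponential-Time Hypothesis, which recent manuscripts claim to refute (see the discussion in~\cite{Kumabe26}).

In Theorem~\ref{thm:planar} and Corollary~\ref{cor:vertex} we answer Kolman's question negatively, for edges and for vertices, under the same assumption.
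Theorem~\ref{thm:planar} also extends the W[1]-hardness for pathwidth plus maximum degree~\cite{BHK19} to planar graphs.

Our starting point is the vertex-selection gadget of~\cite{BHK19}.
It consists of two parallel paths that have to be cut at a common position~$p$.
Up to constants, the cut adds $p$ to the length of one path and $-p$ to that of the other.
This allows a one-sided objective to test equations.
For bisections we replace the cut position by the position of a clique on the real line, and the two paths by the intervals that reach this clique from the right and from the left.
Their numbers again behave like $p$ and $-p$.
An interval with ends in two gadgets multiplies these quantities, even across other gadgets, and we obtain the square of a linear equation.
The balance condition is what forces exactly one selection in every gadget.
For planar graphs we keep the original gadget and widen it to many parallel paths.

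We borrow several further ideas.
Large classes of twins joined by long intervals appear in~\cite{ABMR21}.
Our vertex labels form a Sidon set~\cite{ET41}.
Testing many equalities through a sum of squares goes back to Behrend~\cite{Behrend46} and was applied to \Clique{} in~\cite{ALW14}.
The rows and columns in Section~\ref{sec:planar} follow the \textsc{Grid Tiling} pattern~\cite{Book15}.
Evidence against polynomial-time algorithms that stops short of NP-hardness has precedents in~\cite{PY96,CHKX06}.

\subsection{Preliminaries}

We write $[a]$ for $\{1,\dots,a\}$.
All graphs are simple, undirected, and unweighted.
For a vertex set $X$, let $e(X)$ be the number of edges inside $X$, and let $\cut(X)$ be the number of edges with exactly one endpoint in~$X$.

An \emph{interval graph} has one closed real interval for each vertex, and two vertices are adjacent exactly if their intervals intersect.
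We identify vertices with their intervals.
We allow several copies of the same interval, and we treat points as intervals.

A \emph{path decomposition} is a sequence of vertex sets, called bags, such that every vertex occurs in a nonempty set of consecutive bags and every edge lies inside some bag.
The \emph{pathwidth} is the least possible size of a largest bag, minus one.

A problem is \emph{fixed-parameter tractable} (FPT) for a parameter $k$ if instances of size $n$ can be solved in $f(k)n^{O(1)}$ time for a computable function~$f$.
We refer to~\cite{Book15} for parameterized reductions and the class W[1].
The only result from the literature that our proofs need is that the following problem is W[1]-complete for the parameter~$k$~\cite{DF95}.

\problembox{\Clique}{A graph $G=([n],E)$ and an integer $k$.}{Does $G$ have $k$ pairwise adjacent vertices?}

Throughout, we assume $2\le k\le n$ and $E\neq\emptyset$.

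\section{Hardness of Priced Dense Subgraphs on Interval Graphs}\label{sec:priced}

We reach \MB{} in two steps.
This section reduces \Clique{} to the following auxiliary problem, and Section~\ref{sec:bisection} removes the prices.

\problembox{\PDS}{An interval graph $H$, a nonnegative integer price $\pr(v)$ for each vertex $v$, given in unary, and integers $h$ and $\gamma$ with $0\le h\le |V(H)|$.}{Is there a set $X$ of exactly $h$ vertices with $\val(X):=2e(X)-\sum_{v\in X}\pr(v)\ge\gamma$?}

\subsection{The Reduction}

Let $(G,k)$ be an instance of \Clique.
We first express it as a system of equations.
The graph $H$ then consists of one selection gadget for each variable, of links that evaluate the equations, and of isolated fillers.

\subparagraph*{Equations.}
For $v\in[n]$ let $\sigma(v)=2nv^2+v$, and put $R=2\sigma(n)$ and $K=k+\binom k2$.
We use variables $y_1,\dots,y_K$.
For $i\in[k]$, the domain of $y_i$ is $D_i=\{\sigma(v)\mid v\in[n]\}$.
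Each pair $i<j$ in $[k]$ receives its own index $\ell>k$, and the domain of $y_\ell$ is
\[
D_\ell=\{-\sigma(u)-\sigma(v)\mid \{u,v\}\in E\}.
\]
Let $\mathcal T$ be the set of these triples $(i,j,\ell)$.
All domains lie in $\{-R,\dots,R\}$.
An \emph{assignment} is a vector $y\in D_1\times\dots\times D_K$.
It is \emph{good} if $y_i+y_j+y_\ell=0$ for all $(i,j,\ell)\in\mathcal T$.

\begin{lemma}\label{lem:equations}
There is a good assignment if and only if $G$ has a clique of size $k$.
\end{lemma}

\begin{proof}
A clique $\{v_1,\dots,v_k\}$ gives the good assignment with $y_i=\sigma(v_i)$ and $y_\ell=-y_i-y_j$.

Conversely, let $y$ be good and write $y_i=\sigma(v_i)$ for $i\in[k]$.
For each pair $i<j$ in $[k]$ there is an edge $\{u,v\}$ with $\sigma(v_i)+\sigma(v_j)=\sigma(u)+\sigma(v)$.
The numbers $v_i+v_j$ and $u+v$ are then congruent modulo $2n$.
Both lie between $2$ and $2n$, so they are equal, and hence also $v_i^2+v_j^2=u^2+v^2$.
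The sum and the sum of squares determine an unordered pair.
Thus $\{v_i,v_j\}=\{u,v\}$ is an edge.
\end{proof}

\subparagraph*{Selection Gadgets.}
For $i\in[K]$ and $p\in\{-R,\dots,R\}$ define the point $\pi(i,p)=(2R+1)i+p$.
These points are distinct and ordered lexicographically by $(i,p)$.
Gadget $i$ has one \emph{block} $Q_{i,p}$ for each $p\in D_i$.
The block consists of $w_i$ copies of the point $\pi(i,p)$, where $w_i$ is specified below.
Each block is a clique, and there are no edges between different blocks.

\subparagraph*{Links.}
For each $(i,j,\ell)\in\mathcal T$ we add the following intervals, called \emph{links}.
\begin{itemize}
\item For each $(a,b)\in\{(i,j),(i,\ell),(j,\ell)\}$, each $p\in\{-R+1,\dots,R\}$, and each $q\in\{-R,\dots,R-1\}$, we add two copies of $[\pi(a,p),\pi(b,q)]$.
These links \emph{span} the gadgets $a,a+1,\dots,b$.
\item We add $5R^2-4Rp-p^2$ copies of $\pi(i,p)$ for each $p\in D_i$.
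We add $R^2-p^2$ copies of $\pi(j,p)$ for each $p\in D_j$.
We add $5R^2+4Rp-p^2$ copies of $\pi(\ell,p)$ for each $p\in D_\ell$.
These multiplicities are nonnegative because $|p|\le R$.
Each of these links spans only the gadget in which it lies.
\end{itemize}
Let $\mathcal L$ be the set of all links and let $L=|\mathcal L|$.
We also add $L$ isolated points, the \emph{fillers}.

\subparagraph*{Sizes and Prices.}
Put
\[
\omega=11KL^2,\qquad B=K2^K,\qquad w_i=\omega\,(B+2^{i-1}),\qquad W=\sum_{i=1}^K w_i .
\]
Note that $\omega B\le w_i\le 2\omega B$.
A block vertex in gadget $i$ has price $w_i-1$, and a filler has price zero.
A link spanning the gadgets $a,\dots,b$ has price $2(w_a+\dots+w_b)-2\omega$, which is positive.
Finally, we set
\[
h=W+L\qquad\text{and}\qquad \gamma=2\omega\cdot 17R^2|\mathcal T| .
\]

\medskip
We record two formulas that both directions of the proof use.
For a vertex set $X$ and a block $Q$, let $x_Q=|X\cap Q|$.
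For a link $I$, let $m_X(I)$ be the number of block vertices of $X$ that lie in $I$.
The inner edges and the prices of $Q$ contribute $x_Q(x_Q-1)-x_Q(|Q|-1)=-x_Q(|Q|-x_Q)$ to $\val(X)$.
Therefore
\begin{equation}\label{eq:val}
\val(X)=-\sum_Q x_Q\bigl(|Q|-x_Q\bigr)+\sum_{I\in X\cap\mathcal L}\bigl(2m_X(I)-\pr(I)\bigr)+2e(X\cap\mathcal L).
\end{equation}

For an assignment $y$, let $X_y$ be the union of the blocks $Q_{i,y_i}$ over all $i\in[K]$.
A link is \emph{active} if it contains $\pi(g,y_g)$ for every gadget $g$ that it spans.
Let $\act(y)$ be the number of active links.

\begin{lemma}\label{lem:active}
Let $y$ be an assignment.
The quantity $2m_{X_y}(I)-\pr(I)$ equals $2\omega$ if the link $I$ is active, and it is at most zero otherwise.
Moreover,
\[
\act(y)=17R^2|\mathcal T|-\sum_{(i,j,\ell)\in\mathcal T}(y_i+y_j+y_\ell)^2 .
\]
\end{lemma}

\begin{proof}
A link spanning $a,\dots,b$ meets no block of any other gadget.
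If it is active, then $m_{X_y}(I)=w_a+\dots+w_b$.
Otherwise $m_{X_y}(I)$ is smaller than this sum by at least $\omega B\ge\omega$.
This proves the first statement.

For $a<b$, the link $[\pi(a,p),\pi(b,q)]$ is active exactly if $p\le y_a$ and $q\ge y_b$.
There are $R+y_a$ such values of $p$ and $R-y_b$ such values of $q$.
The number of active links of the first kind for a triple $(i,j,\ell)$ is therefore
\begin{align*}
&2\bigl[(R+y_i)(R-y_j)+(R+y_i)(R-y_\ell)+(R+y_j)(R-y_\ell)\bigr]\\
&\qquad=6R^2+4R(y_i-y_\ell)-2(y_iy_j+y_iy_\ell+y_jy_\ell).
\end{align*}
The number of active links of the second kind for this triple is
\[
11R^2-4R(y_i-y_\ell)-(y_i^2+y_j^2+y_\ell^2).
\]
The two numbers add up to $17R^2-(y_i+y_j+y_\ell)^2$.
\end{proof}

\subsection{Forward Direction}

\begin{lemma}\label{lem:priced-forward}
If there is a good assignment, then some set $X$ of $h$ vertices has $\val(X)\ge\gamma$.
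\end{lemma}

\begin{proof}
Let $y$ be good.
Let $X$ consist of $X_y$, the active links, and $L-\act(y)$ fillers.
Then $|X|=W+L=h$.
No block is split, so~\eqref{eq:val} and Lemma~\ref{lem:active} give $\val(X)\ge 2\omega\act(y)=\gamma$.
\end{proof}

\subsection{Backward Direction}

We have to recover all $K$ selections from a single cardinality constraint.
The block sizes were chosen for this purpose.

\begin{lemma}\label{lem:digits}
If nonnegative integers $f_1,\dots,f_K$ satisfy $\sum_i f_iw_i=W$, then $f_1=\dots=f_K=1$.
\end{lemma}

\begin{proof}
Dividing by $\omega$ gives
\[
B\sum_i f_i+\sum_i f_i2^{i-1}=BK+2^K-1.
\]
If $\sum_i f_i\ge K+1$, then the left side is at least $BK+B$, which is too large.
If $\sum_i f_i\le K-1$, then it is at most $(K-1)(B+2^{K-1})<BK$, which is too small.
Hence $\sum_i f_i=K$ and $\sum_i f_i2^{i-1}=2^K-1$.

Suppose that some $f_i$ is at least two.
By repeatedly merging two equal powers of two, we write $2^K-1$ as a sum of fewer than $K$ distinct powers of two.
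This contradicts the uniqueness of binary expansions.
So all $f_i$ are at most one, and their sum is $K$.
\end{proof}

A solution might still take blocks only partially.
We show next that it cannot do so to a useful extent.

\begin{lemma}\label{lem:priced-backward}
If some set $X$ of $h$ vertices has $\val(X)\ge\gamma$, then there is a good assignment.
\end{lemma}

\begin{proof}
There are $2L$ links and fillers in total, so the number of block vertices in $X$ lies between $W-L$ and $W+L$.
Let
\[
\varphi=\sum_Q\min\{x_Q,\,|Q|-x_Q\}.
\]
Every block has at least $\omega B$ vertices, so $\sum_Q x_Q(|Q|-x_Q)\ge\varphi\,\omega B/2$.
The second term of~\eqref{eq:val} is at most $2L(W+L)$, and the third is at most $L^2$.
From $\val(X)\ge0$ and $W\le 2K\omega B$ we get
\[
\varphi\,\omega B/2\le 4KL\,\omega B+3L^2 .
\]
Since $\omega\ge 6L^2$, it follows that $\varphi\le 8KL+1\le 9KL$.

Call a block $Q$ \emph{selected} if $x_Q>|Q|/2$, and let $f_i$ be the number of selected blocks in gadget~$i$.
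The union of the selected blocks differs from the set of block vertices of $X$ in exactly $\varphi$ vertices.
Consequently,
\[
\Bigl|\sum_i f_iw_i-W\Bigr|\le\varphi+L\le10KL<\omega .
\]
Both $\sum_i f_iw_i$ and $W$ are multiples of $\omega$, so they are equal.
By Lemma~\ref{lem:digits}, the union of the selected blocks is $X_y$ for an assignment $y$.

Every link $I$ satisfies $m_X(I)\le m_{X_y}(I)+\varphi$.
Using~\eqref{eq:val}, Lemma~\ref{lem:active}, and $\omega B/2\ge 2L$, we obtain
\[
\gamma\le\val(X)\le-\varphi\,\omega B/2+2\omega\act(y)+2\varphi L+L^2\le 2\omega\act(y)+L^2 .
\]
As $L^2<2\omega$ and $\act(y)$ is an integer, this yields $\act(y)\ge17R^2|\mathcal T|$.
All squares in Lemma~\ref{lem:active} thus vanish, and $y$ is good.
\end{proof}

\subsection{Running Time}

The numbers $K$, $R$, $L$, and $\omega$ are polynomial in $n$, and $B=2^{O(k^2)}$.
The graph $H$ has at most $K(2R+1)\cdot2\omega B+2L$ vertices, and every price is at most $2W$.
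Together with Lemmata~\ref{lem:equations}, \ref{lem:priced-forward}, and~\ref{lem:priced-backward}, this proves the following.

\begin{corollary}\label{cor:priced}
An instance $(G,k)$ of \Clique{} can be transformed into an equivalent instance of \PDS{} in $2^{O(k^2)}n^{O(1)}$ time.
\end{corollary}

\section{Hardness of Minimum Bisection on Interval Graphs}\label{sec:bisection}

We now reduce \PDS{} to \MB{} in polynomial time.
Prices are simulated by additional intervals whose sides in a small bisection are known in advance.
After the construction we verify both directions and bound the running time.

\subsection{The Reduction}

Let $(H,\pr,h,\gamma)$ be given, and let $U=V(H)=\{v_1,\dots,v_r\}$.
By slightly extending and then rescaling the intervals, we may assume that they lie in $(0,1)$ and have distinct left endpoints.
We number them so that the left endpoint $a_i$ of $v_i$ increases with~$i$.
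Put $c_i=\pr(v_i)-\deg_H(v_i)$ for $i\in[r]$, and put $c_{r+1}=0$.
The graph $G'$ consists of $U$ and the following intervals.

\subparagraph*{Price Intervals.}
We build a set $P$ of \emph{plus intervals} and a set $M$ of \emph{minus intervals}.
For each $i\in[r]$, let $d_i=c_i-c_{i+1}$.
If $d_i>0$, we add $d_i$ copies of $[-1,a_i]$ to $M$.
If $d_i<0$, we add $-d_i$ copies of $[-2,a_i]$ to $P$.
In addition, $P$ contains $[-2,1]$ and $M$ contains $[-1,2]$.

Let $P_i$ and $M_i$ be the numbers of neighbors of $v_i$ in $P$ and in $M$, respectively.
A price interval ending at $a_j$ meets $v_i$ exactly if $j\ge i$, and the two additional intervals meet all of $U$.
Hence
\begin{equation}\label{eq:field}
M_i-P_i=\sum_{j=i}^r d_j=c_i .
\end{equation}

\subparagraph*{Cores.}
Put $m=r+|P|+|M|$, $\Lambda=30m^2$, and $\delta=|P|-|M|+2h-r$.
Observe that $|\delta|\le m$.
We add three cliques, called \emph{cores}:
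\begin{itemize}
\item $C^+$ consists of $3\Lambda$ copies of the point $-2$,
\item $C^-$ consists of $2\Lambda$ copies of the point $-1$, and
\item $C^0$ consists of $\Lambda+\delta$ copies of the point $2$.
\end{itemize}
The graph $G'$ has $N=6\Lambda+m+\delta=2(3\Lambda+|P|+h)$ vertices.
It is connected, because $[-2,1]$ and $[-1,2]$ intersect and together meet every interval.

\subparagraph*{The Budget.}
We set
\[
\beta_0=2\Lambda|P|+|P|\,|M|+\sum_{i=1}^r P_i
\qquad\text{and}\qquad
\beta=\min\{\beta_0-\gamma,\ 2\Lambda|P|+m^2\}.
\]

\subsection{Forward Direction}

For $X\subseteq U$ let $S_X=C^+\cup P\cup X$.
The next lemma shows in particular that every solution $X$ gives a bisection $S_X$ within the budget.

\begin{lemma}\label{lem:canonical}
Every $X\subseteq U$ satisfies $\cut(S_X)\ge2\Lambda|P|$.
Moreover, $|S_X|=N/2$ if and only if $|X|=h$, and $\cut(S_X)\le\beta$ if and only if $\val(X)\ge\gamma$.
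\end{lemma}

\begin{proof}
The statement about sizes follows from the formula for $N$.
The only cut edges that touch a core are the $2\Lambda|P|$ edges between $P$ and $C^-$.
All other cut edges run among the $m$ vertices outside the cores.
Thus
\[
2\Lambda|P|\le\cut(S_X)\le2\Lambda|P|+m^2 .
\]

These other cut edges are of three types.
There are $|P|\,|M|$ of them between $P$ and $M$.
Inside $H$ there are $\sum_{v\in X}\deg_H(v)-2e(X)$.
By~\eqref{eq:field}, the number between $U$ and the price intervals is
\[
\sum_{v_i\in X}M_i+\sum_{v_i\notin X}P_i=\sum_{i=1}^rP_i+\sum_{v_i\in X}c_i .
\]
Adding up gives $\cut(S_X)=\beta_0-\val(X)$.
The last claim now follows from the definition of~$\beta$.
\end{proof}

\subsection{Backward Direction}

It remains to show that small bisections have no other form.

\begin{lemma}\label{lem:forced}
If $|S|=N/2$ and $\cut(S)\le\beta$, then $S$ or its complement equals $S_X$ for some $X\subseteq U$.
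\end{lemma}

\begin{proof}
We first locate the cores.
Each core has at least $\Lambda-m\ge\Lambda/2$ vertices.
If the smaller part of a core has $x$ vertices, then at least $x\Lambda/4$ edges inside that core are cut.
Since $\beta\le 2\Lambda m+m^2\le3\Lambda m$, the smaller parts of the three cores contain at most $12m$ vertices altogether.

After complementing $S$ if necessary, the larger part of $C^+$ lies in $S$.
If the same held for $C^-$ or for $C^0$, then we would have
\[
|S|\ge 4\Lambda-13m>3\Lambda+m\ge N/2 .
\]
So the larger parts of $C^-$ and $C^0$ lie outside $S$.

Let $X=S\cap U$.
Call a vertex \emph{misplaced} if it belongs to exactly one of $S$ and $S_X$.
We move the misplaced vertices to the other side one at a time, ignoring balance and starting with the core vertices.

At most $12m$ core vertices are misplaced.
Such a vertex has at least $\Lambda-13m$ correctly placed neighbors in its own core, and it has at most $13m$ further neighbors.
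Moving it lowers the cut by at least $\Lambda-26m>m^2$.

Now all cores are placed correctly.
A plus interval has $3\Lambda$ core neighbors inside $S$ and $2\Lambda$ outside.
A minus interval has no core neighbors inside $S$ and at least $2\Lambda$ outside.
Each of them has fewer than $m$ other neighbors.
Moving a misplaced price interval therefore lowers the cut by at least $\Lambda-m>m^2$.

The process ends with $S_X$.
If any vertex was moved, then Lemma~\ref{lem:canonical} gives, for the original set $S$,
\[
\cut(S)>\cut(S_X)+m^2\ge2\Lambda|P|+m^2\ge\beta ,
\]
a contradiction.
Hence $S=S_X$.
\end{proof}

\subsection{Running Time}

We have $|P|+|M|\le2+2\sum_i|c_i|$.
Since prices are given in unary, $m$ and $N=O(m^2)$ are polynomial in the input size, and so is the time needed to construct $G'$.
We arrive at our main result.

\begin{theorem}\label{thm:bisection}
An instance $(G,k)$ of \Clique{} can be transformed in $2^{O(k^2)}n^{O(1)}$ time into an equivalent instance of \MB{} on a connected interval graph.
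Consequently, \MB{} cannot be solved in polynomial time on interval graphs unless $\mathrm{FPT}=\mathrm{W[1]}$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:priced} and then the reduction above, which is correct by Lemmata~\ref{lem:canonical} and~\ref{lem:forced}.
The resulting instance has size $2^{O(k^2)}n^{O(1)}$.
Running a polynomial-time algorithm on it would solve \Clique{} in $2^{O(k^2)}n^{O(1)}$ time.
\end{proof}

\section{W[1]-Hardness of Length-Bounded Cut on Planar Graphs}\label{sec:planar}

We again reduce from \Clique, this time in polynomial time.
The constructed graph is a ladder with $3k$ parallel wires, grouped into $k$ columns and divided into $k+1$ stages.
A solution selects a pair of vertices of $G$ in every column of every stage.
The rungs ensure that the first entry of the pair is constant within a stage.
The lengths of the wires ensure that the second entry is constant within a column.

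\subsection{The Reduction}

Given $(G,k)$, put
\[
\beta=3k(k+1),\qquad \mu=k(k+1)n^2,\qquad \eta=4\mu,\qquad Z=(k+1)n^2,
\]
and let $\lambda=2Z+(k+1)\eta-1$.
A \emph{bundle} of length $\ell\ge2$ between two vertices consists of $\beta+1$ internally disjoint paths of length $\ell$.
Deleting $\beta$ edges leaves one of these paths intact.
We construct a graph $H$ as follows.

\subparagraph*{Wires.}
There are wires $1,\dots,3k$, and the wires $3i-2$, $3i-1$, and $3i$ form \emph{column}~$i$.
Wire $w$ has \emph{junctions} $(w,0),\dots,(w,Z)$.
All junctions $(w,0)$ are identified with $s$, and all junctions $(w,Z)$ with $t$.

For $z\in[Z]$, \emph{step} $z$ of wire $w$ connects $(w,z-1)$ and $(w,z)$.
Write $z=jn^2+(b-1)n+a$ with $j\in\{0,\dots,k\}$ and $a,b\in[n]$.
We say that the step has \emph{type} $(j,b,a)$ and belongs to \emph{stage}~$j$.
In column $i$, such a step is \emph{admissible} if
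\begin{itemize}
\item $j=0$, or
\item $j=i$ and $a=b$, or
\item $j\notin\{0,i\}$ and $\{a,b\}\in E$.
\end{itemize}
Its \emph{offsets} on the three wires of the column are
\[
(-ka,\ ka,\ ka^2)\quad\text{if }j=0,\qquad\text{and}\qquad(a,\ -a,\ -a^2)\quad\text{if }j\ge1 .
\]
The absolute values of any $k+1$ offsets sum to at most $\mu$.

Each step consists of a single \emph{soft path} of length two and a bundle, both between its two junctions.
The bundle has length $2+\eta+g$ if the step is admissible and has offset $g$.
It has length two if the step is not admissible.

\subparagraph*{Rungs.}
For $w\in[3k-1]$ and $0<z<Z$, we join $(w,z)$ and $(w+1,z)$ by a bundle of length $2\mu$ whenever the two wires lie in the same column or $n$ divides $z$.

\subparagraph*{Bypasses.}
For each stage $j$, we join $(1,jn^2)$ and $(1,(j+1)n^2)$ by a bundle of length $2n^2+\eta+\mu$.

\medskip
We use the word \emph{strand} for a soft path or a path of a bundle.
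Inner vertices of strands have degree two, so every $s$-$t$-path is a concatenation of strands.
Given an edge set $F$, we call a step \emph{cut} if it is admissible and $F$ meets its soft path.

\subsection{Forward Direction}

\begin{lemma}\label{lem:planar-forward}
If $G$ has a clique of size $k$, then there is a set $F$ of $\beta$ edges such that every $s$-$t$-path in $H-F$ is longer than $\lambda$.
\end{lemma}

\begin{proof}
Let $\{v_1,\dots,v_k\}$ be a clique.
Put $b_0=1$ and $b_j=v_j$ for $j\in[k]$.
For each stage $j$ and each wire of each column $i$, let $F$ contain one edge of the soft path of the step of type $(j,b_j,v_i)$.
All these steps are admissible, and $|F|=\beta$.

Let $\psi(w,z)$ be $2z$ plus the sum of $\eta+g$ over the cut steps among the first $z$ steps of wire~$w$, where $g$ denotes the offset of the step.
The offsets of the cut steps on each wire sum to zero.
Hence $\psi$ is well defined at $s$ and $t$, with $\psi(s)=0$ and $\psi(t)=\lambda+1$.
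It suffices to show that along each strand of $H-F$, the value of $\psi$ changes by at most the length of the strand.

Across a step that is not cut, $\psi$ changes by two, and all strands have length at least two.
Across a cut step, only the bundle survives, and its length equals the change.
Across a bypass, $\psi$ changes by $2n^2+\eta+g$ for one offset $g$, and $|g|\le\mu$.

Finally, consider a rung at position $z$.
Its two wires have equally many cut steps among their first $z$ steps.
This is clear within a column.
Between columns it holds because $n$ divides $z$ and all cut steps of stage $j$ have types of the form $(j,b_j,\cdot)$.
The two values of $\psi$ thus differ only by offsets, and so by at most $2\mu$.
\end{proof}

\subsection{Backward Direction}

Let $F$ be a set of at most $\beta$ edges such that every $s$-$t$-path in $H-F$ is longer than $\lambda$.
In $H-F$, a cut step with offset $g$ can be traversed with $2+\eta+g$ edges, and every other step with two edges.
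All rungs and bypasses remain usable.
We will repeatedly use that $2Z+k\eta+3\mu\le\lambda$.

\begin{lemma}\label{lem:structure}
There are vertices $b_j$ and $a_{i,j}$ of $G$, for $i\in[k]$ and $j\in\{0,\dots,k\}$, such that the cut steps on each wire of column $i$ are exactly those of the types $(j,b_j,a_{i,j})$.
\end{lemma}

\begin{proof}
A wire with at most $k$ cut steps gives an $s$-$t$-path of length at most $2Z+k\eta+\mu\le\lambda$.
So every wire has at least $k+1$ cut steps.
As $|F|\le3k(k+1)$, every wire has exactly $k+1$.

Suppose that wire $1$ has at least two cut steps in one stage.
Follow this wire, but take the bypass of that stage.
The resulting path passes at most $k-1$ cut steps, so its length is at most $2Z+(k-1)\eta+\mu+(\eta+\mu)\le\lambda$.
Hence wire $1$ has exactly one cut step in every stage.

Let $c_w(z)$ be the number of cut steps among the first $z$ steps of wire $w$.
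Suppose that a rung joins $(w,z)$ and $(w',z)$, and that $c_w(z)<c_{w'}(z)$.
Follow $w$ up to the rung, cross the rung, and follow $w'$ to $t$.
This path passes $c_w(z)+k+1-c_{w'}(z)\le k$ cut steps.
Its length is at most $2Z+k\eta+\mu+2\mu\le\lambda$, which is again impossible.

It follows that all functions $c_w$ agree at the multiples of $n$, and that they agree everywhere within a column.
By the first fact, every wire has exactly one cut step in stage $j$, and its type has the same middle entry $b_j$ as on wire $1$.
By the second fact, the last entry of the type depends only on the stage and the column.
\end{proof}

\begin{lemma}\label{lem:planar-backward}
The graph $G$ has a clique of size $k$.
\end{lemma}

\begin{proof}
Following a wire from $s$ to $t$ takes $\lambda+1$ edges plus the sum of the offsets of its cut steps.
This sum is therefore nonnegative.
With $v_i=a_{i,0}$, the three wires of column $i$ give
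\[
\sum_{j=1}^k a_{i,j}\ge kv_i,\qquad \sum_{j=1}^k a_{i,j}\le kv_i,\qquad \sum_{j=1}^k a_{i,j}^2\le kv_i^2 .
\]
Hence $\sum_{j=1}^k(a_{i,j}-v_i)^2\le0$, that is, $a_{i,j}=v_i$ for all $j$.

Cut steps are admissible.
For $j\in[k]$, admissibility in stage $j$ of column $j$ gives $b_j=v_j$.
Admissibility in stage $j$ of a column $i\neq j$ then gives $\{v_i,v_j\}\in E$.
\end{proof}

\subsection{Running Time and Parameter Size}

All lengths and multiplicities are polynomial in $n$, so $H$ can be built in polynomial time.

\begin{observation}\label{obs:parameters}
The graph $H$ is planar, has maximum degree $O(k^3)$, and has pathwidth at most $6k+2$.
\end{observation}

\begin{proof}
Draw the wires as horizontal lines, ordered from top to bottom, that converge in $s$ and in $t$.
Draw the rungs vertically and the bypasses above wire $1$.
Replacing each line segment or curve by its parallel strands creates no crossing.
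A junction other than $s$ and $t$ has degree $O(\beta)$, while $s$ and $t$ have degree $O(k\beta)$.

For $z=1,\dots,Z$, form a bag from the junctions at positions $z-1$ and $z$ on all wires, together with the first junction on wire $1$ of the stage containing step $z$.
Each junction lies in consecutive bags, and the two ends of every strand share a bag.
For each strand, insert copies of such a bag next to it, extended in turn by each pair of consecutive inner vertices of the strand (or by its only inner vertex).
The result is a path decomposition with bags of size at most $6k+3$.
\end{proof}

Lemmata~\ref{lem:planar-forward} and~\ref{lem:planar-backward} and Observation~\ref{obs:parameters} now yield the second main result.

\begin{theorem}\label{thm:planar}
\LBC{} on planar graphs is \textup{W[1]}-hard for the combined parameter $\beta$, pathwidth, and maximum degree.
\end{theorem}

In the \emph{vertex variant}, one deletes at most $\beta$ vertices other than $s$ and $t$.
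To treat it, we have to protect the junctions without losing planarity.

\begin{corollary}\label{cor:vertex}
The vertex variant of \LBC{} on planar graphs is \textup{W[1]}-hard for the parameter $\beta$.
\end{corollary}

\begin{proof}
Let $H$ have $q$ junctions and maximum degree $\Delta$.
Put $\theta=q(2\beta+\Delta)+1$, and multiply the length of every strand by $\theta$.
Replace each junction other than $s$ and $t$, say of degree $d$, by a cylindrical grid with $\beta+1$ concentric cycles and $d$ spokes.
Attach the $d$ strands to the outer ends of the spokes in their cyclic order.
The resulting graph $H'$ is planar.
We keep the budget $\beta$ and set $\lambda'=\theta(\lambda+1)-1$.

Given a solution $F$ for $H$, delete one inner vertex from each strand that $F$ meets.
Every remaining $s$-$t$-path in $H'$ projects to an $s$-$t$-walk in $H-F$.
Its length is therefore at least $\theta(\lambda+1)>\lambda'$.

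Conversely, let $F'$ be a solution for $H'$.
Associate with each strand its inner vertices and the spokes at its ends.
These sets are pairwise disjoint.
Let $F$ contain one edge of each strand of $H$ whose set meets $F'$, so that $|F|\le\beta$.
Every cylindrical grid has a cycle that avoids $F'$.
Through this cycle, one can pass between the outer ends of any two intact spokes with at most $2\beta+\Delta$ edges.
An $s$-$t$-path of length at most $\lambda$ in $H-F$ would thus give an $s$-$t$-walk in $H'-F'$ of length at most $\theta\lambda+q(2\beta+\Delta)=\lambda'$.
Hence $F$ is a solution for $H$.
\end{proof}

\section{Conclusion}

We have shown that, unless $\mathrm{FPT}=\mathrm{W[1]}$, \MB{} is not polynomial-time solvable on interval graphs, and \LBC{} is not fixed-parameter tractable for the number of deletions on planar graphs.

Several questions remain.
Our first reduction spends a constant factor in size on every selection gadget, so a polynomial-size instance holds only logarithmically many gadgets.
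It therefore does not decide whether \MB{} is NP-hard on interval graphs or can be solved there in quasi-polynomial time.
The reduction also depends on nested intervals and says nothing about proper interval graphs.
Nor does it apply to \textsc{Densest $k$-Subgraph} without prices, where an interval is always at least as useful as one that it contains.
Finally, our planar reduction has $\beta=O(k^2)$, which leaves room for an algorithm for planar \LBC{} with running time $f(\beta)\,n^{O(\sqrt\beta)}$.

\begin{thebibliography}{99}

\bibitem{ALW14}
A.~Abboud, K.~Lewi, and R.~Williams.
Losing weight by gaining edges.
In \emph{Proc.\ ESA}, 2014.

\bibitem{ABMR21}
R.~Adhikary, K.~Bose, S.~Mukherjee, and B.~Roy.
Complexity of maximum cut on interval graphs.
In \emph{Proc.\ SoCG}, 2021.

\bibitem{AA26}
H.~Ahmadzadeh and M.~Alimi.
An EPTAS for Max-Cut on interval graphs.
arXiv:2611.16076, 2026.

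\bibitem{AMPR26}
M.~Alimi, T.~M\"omke, A.~Popa, and M.~Ruderer.
NP-hardness and a PTAS for maximum interval multicover, with applications to dense subgraphs.
arXiv:2611.04889, 2026.

\bibitem{AKW26}
A.~Anand, E.~Kipouridis, and K.~W\k{e}grzycki.
Counting over unbreakable decompositions: A single-exponential parameterized algorithm for minimum bisection.
arXiv:2611.08202, 2026.

\bibitem{Baier10}
G.~Baier, T.~Erlebach, A.~Hall, E.~K\"ohler, P.~Kolman, O.~Pangr\'ac, H.~Schilling, and M.~Skutella.
Length-bounded cuts and flows.
\emph{ACM Trans.\ Algorithms}, 7(1), 2010.

\bibitem{Behrend46}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc.\ Natl.\ Acad.\ Sci.\ USA}, 32(12), 1946.

\bibitem{BHK19}
M.~Bentert, K.~Heeger, and D.~Knop.
Length-bounded cuts: Proper interval graphs and structural parameters.
arXiv preprint, October 2019.

\bibitem{BCLS87}
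T.~N. Bui, S.~Chaudhuri, F.~T. Leighton, and M.~Sipser.
Graph bisection algorithms with good average case behavior.
\emph{Combinatorica}, 7(2), 1987.

\bibitem{CHKX06}
J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia.
Strong computational lower bounds via parameterized complexity.
\emph{J.\ Comput.\ Syst.\ Sci.}, 72(8), 2006.

\bibitem{CP84}
D.~G. Corneil and Y.~Perl.
Clustering and domination in perfect graphs.
\emph{Discrete Appl.\ Math.}, 9(1), 1984.

\bibitem{Book15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}.
Springer, 2015.

\bibitem{CLPPS19}
M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
Minimum bisection is fixed-parameter tractable.
\emph{SIAM J.\ Comput.}, 48(2), 2019.

\bibitem{DM17}
J.~D\'iaz and G.~B. Mertzios.
Minimum bisection is NP-hard on unit disk graphs.
\emph{Inf.\ Comput.}, 256:83--92, 2017.

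\bibitem{DF95}
R.~G. Downey and M.~R. Fellows.
Fixed-parameter tractability and completeness II: On completeness for W[1].
\emph{Theor.\ Comput.\ Sci.}, 141, 1995.

\bibitem{DK18}
P.~Dvo\v{r}\'ak and D.~Knop.
Parameterized complexity of length-bounded cuts and multicuts.
\emph{Algorithmica}, 80(12), 2018.

\bibitem{ET41}
P.~Erd\H{o}s and P.~Tur\'an.
On a problem of Sidon in additive number theory, and on some related problems.
\emph{J.\ London Math.\ Soc.}, 16, 1941.

\bibitem{FHNN18}
T.~Fluschnik, D.~Hermelin, A.~Nichterlein, and R.~Niedermeier.
Fractals for kernelization lower bounds.
\emph{SIAM J.\ Discrete Math.}, 32(1), 2018.

\bibitem{FGLS14}
F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov, and S.~Saurabh.
Almost optimal lower bounds for problems parameterized by clique-width.
\emph{SIAM J.\ Comput.}, 43(5), 2014.

\bibitem{FF56}
L.~R. Ford and D.~R. Fulkerson.
Maximal flow through a network.
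\emph{Canad.\ J.\ Math.}, 8, 1956.

\bibitem{GJS76}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theor.\ Comput.\ Sci.}, 1(3), 1976.

\bibitem{GT11}
P.~A. Golovach and D.~M. Thilikos.
Paths of bounded length and their cuts: Parameterized complexity and algorithms.
\emph{Discrete Optim.}, 8(1), 2011.

\bibitem{GR00}
M.~C. Golumbic and U.~Rotics.
On the clique-width of some perfect graph classes.
\emph{Int.\ J.\ Found.\ Comput.\ Sci.}, 11(3), 2000.

\bibitem{JKLS05}
K.~Jansen, M.~Karpinski, A.~Lingas, and E.~Seidel.
Polynomial time approximation schemes for Max-Bisection on planar and geometric graphs.
\emph{SIAM J.\ Comput.}, 35(1), 2005.

\bibitem{Kolman18}
P.~Kolman.
On algorithms employing treewidth for $L$-bounded cut problems.
\emph{J.\ Graph Algorithms Appl.}, 22(2):177--191, 2018.

\bibitem{Kumabe26}
S.~Kumabe.
Single-exponential FPT algorithms for minimum bisection and matching cut via a new unbreakable decomposition.
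arXiv:2611.05982, 2026.

\bibitem{Nonner16}
T.~Nonner.
PTAS for densest $k$-subgraph in interval graphs.
\emph{Algorithmica}, 74(1), 2016.

\bibitem{PY96}
C.~H. Papadimitriou and M.~Yannakakis.
On limited nondeterminism and the complexity of the V-C dimension.
\emph{J.\ Comput.\ Syst.\ Sci.}, 53(2), 1996.

\bibitem{Racke08}
H.~R\"acke.
Optimal hierarchical decompositions for congestion minimization in networks.
In \emph{Proc.\ STOC}, 2008.

\end{thebibliography}
\end{document}
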